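\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\run}{run}

\begin{document}
\title{Derived tame algebras with symmetric Cartan matrix and blocks of Schur algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the derived tame algebras with symmetric Cartan matrix, up to Morita
equivalence and up to derived equivalence. We then determine the derived
representation type of every block of a $q$-Schur algebra or an infinitesimal
Schur algebra.
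\end{abstract}

\section{Introduction}

All algebras below are finite-dimensional over an algebraically closed field $k$
of characteristic $p\geq0$. An algebra $A$ is \emph{derived tame} if the
indecomposable objects of ${\bf D}^b(A)$ with any given cohomology dimensions
occur in finitely many one-parameter families \cite{GK}. Otherwise it is derived
wild \cite{BD}.

Bekkert and Futorny \cite{BF} determined the derived tame Schur algebras $S(n,d)$
and infinitesimal Schur algebras $S(n,d)_r$; for Schur superalgebras see
\cite{FM}. The proof in \cite{BF} examines the blocks of those algebras that have
finite or tame representation type, so it does not cover the blocks of the wild
ones. Derived tameness has also been characterized for tree algebras \cite{Br,Ge},
self-injective algebras \cite{Ba}, local and two-point algebras \cite{BDF},
Nakayama algebras \cite{BGV} and, recently, monomial algebras \cite{FX}.

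Schur algebras have a \emph{duality}, that is, an anti-automorphism fixing the
simple modules. Hence their Cartan matrices are symmetric. Our main result is that
this property alone allows a complete classification. The three families in the
statement are defined in Section 2.2.

\begin{theorem}\label{main}
For a connected algebra $A$ with symmetric Cartan matrix the following are
equivalent:
\begin{itemize}
\item[(a)] $A$ is derived tame;
\item[(b)] $A$ is Morita equivalent to one of the algebras $\Gamma(g,s,h)$,
$\Gamma^+(g,s)$, $\Phi(g)$;
\item[(c)] $A$ is derived equivalent to a skew-gentle algebra.
\end{itemize}
For each $N\geq3$, such algebras with $N$ simple modules form exactly five derived
equivalence classes.
\end{theorem}

The derived tame blocks found in \cite{BF} are the small members
$A_1=k=\Gamma(0,1,0)$, $A_2=\Gamma(1,1,0)$ and $F_3=\Phi(1)$. Without the symmetry
assumption (a) does not imply (c), even if piecewise hereditary algebras are set
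aside (Remark \ref{counter}).

\begin{corollary}\label{cell}
A block of a cellular algebra is derived tame if and only if it is Morita
equivalent to $A_1$, $k[x]/(x^2)$ or $A_2$. A block of a quasi-hereditary algebra
with a duality is derived tame if and only if it is Morita equivalent to $A_1$ or
$A_2$.
\end{corollary}

For Schur algebras the answer can be read off from an abacus. Let $n\geq2$,
$q\in k^\times$, and let $\ell$ be the least positive integer with
$1+q+\dots+q^{\ell-1}=0$. We assume that it exists, since otherwise the $q$-Schur
algebra $S_q(n,d)$ is semisimple. For $q=1$ we have $S_q(n,d)=S(n,d)$ and $\ell=p$.

Given a partition $\lambda$ of $d$ with at most $n$ parts, put
$\beta_i=\lambda_i+n-i$. Let $t$ be the largest of the numbers
$1,\ell,\ell p,\ell p^2,\dots$ (only $1,\ell$ if $p=0$) modulo which all the
$\beta_i$ are congruent. Put $\ell'=\ell$ if $t=1$, and $\ell'=p$ otherwise. Place
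beads at the positions $\lfloor\beta_i/t\rfloor$ of an abacus with $\ell'$ runners.
Let $\wt$ be the weight of this configuration and $\run$ the number of occupied
runners; if $\ell'=0$, put $\wt=0$. These numbers depend only on the block of
$\lambda$.

\begin{theorem}\label{schur}
\begin{itemize}
\item[(i)] A block $C$ of $S_q(n,d)$ is derived tame if and only if it has at most
two simple modules. This happens precisely when $\wt=0$ or $(\wt,\run)=(1,2)$, and
then $C$ is Morita equivalent to $A_1$ or $A_2$ respectively.

\item[(ii)] Let $p>0$, $q=1$ and $m=p^r$. Apart from some simple algebras, the
blocks of $S(n,d)_r$ are the algebras $C_r=C\cap S(n,d)_r$, where $C$ is a block of
$S(n,d)$ with $t<m$. The block $C_r$ is derived tame precisely in the following
cases:

a) $\wt=0$;

b) $(\wt,\run)=(1,2)$ and $tp<m$;

c) $(\wt,\run)=(1,2)$, $tp=m$ and $n=2$.

It is then Morita equivalent to $A_1$, $A_2$ or $F_3$ respectively.
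\end{itemize}
\end{theorem}

For $n=2$ the blocks of $S(n,d)_r$ were determined by Cox \cite{C2}.

\begin{corollary}\label{whole}
\begin{itemize}
\item[(i)] $S_q(n,d)$ is derived tame precisely in the following cases:

a) $d<\ell$;

b) $n=2$, $d<2\ell$;

c) $n=\ell=2$, $d$ is odd, and $p=0$ or $d<4p$;

d) $n\geq3$, $\ell=2$, $d\leq3$;

e) $n=\ell=3$, $d=4$ or $d=5$.

\item[(ii)] For $r\geq2$, $S(n,d)_r$ is derived tame if and only if $S(n,d)$ is.
The algebra $S(n,d)_1$ is derived tame if and only if $d<p$, or $n=2$ and $d<2p$,
or $n=p=2$ and $d$ is odd.
\end{itemize}
\end{corollary}

For $q=1$, part (i) is \cite[Theorem 1(i)]{BF}. Part (ii) corrects the list in the
arXiv version of \cite[Theorem 1(ii)]{BF}, which omits some cases with $r\geq2$,
such as $S(2,2)_2=S(2,2)$ for $p=2$.

Section 2 collects the results we quote and defines the three families. In
Section 3 we prove that (a) and (b) of Theorem \ref{main} are equivalent, and we
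deduce Theorem \ref{schur} and the corollaries. Section 4 treats derived
equivalences and completes the proof of Theorem \ref{main}.

\section{Preliminaries}

\subsection{Derived tameness}

For a basic algebra $A$ we write $J$ for the radical, $e_i$ for the idempotent at
the vertex $i$, $P_i=Ae_i$ and $c_{ij}=\dim e_iAe_j$. Paths are composed from left
to right, and $y\in e_iAe_j$ acts as a map $P_i\to P_j$. A complex of projective
modules is \emph{minimal} if its differentials have entries in $J$. Minimal
complexes are isomorphic in ${\bf D}^b(A)$ only if they are isomorphic as complexes.
We use the following known facts.

\begin{itemize}
\item[(D1)] Derived tameness is preserved by derived equivalence \cite{GK}, and
passes from $A$ to $eAe$ for any idempotent $e$ \cite{BDF}.

\item[(D2)] Let $A_{(\tau)}$, $\tau\in k$, be a flat family of algebras whose
members with $\tau\ne0$ are all isomorphic. If $A_{(0)}$ is derived tame, so is
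$A_{(1)}$ \cite{BD,Dr}.

\item[(D3)] Gentle algebras are derived tame \cite{BM}, and their class is closed
under derived equivalence \cite{SZ}.

\item[(D4)] A connected derived tame algebra with at most two simple modules is
gentle \cite[Theorems A and B]{BDF}. (The non-gentle algebras listed there are
infinite-dimensional.)

\item[(D5)] Let $A$ be derived tame, and let $X$ be a variety of minimal complexes
with fixed terms, which have $R$ indecomposable summands in total. Then some
isomorphism class meets $X$ in dimension at least $\dim X-R$ \cite[Section 4]{Dr}.
\end{itemize}

A \emph{skew-gentle} algebra \cite{GP} is obtained from a gentle one by replacing
the relation $\xi^2=0$ by $\xi^2=\xi$ for some loops $\xi$. The relations
$\xi^2=\tau\xi$ define a flat family, so it is derived tame by (D2) and (D3).

\subsection{The three families}

Take one or two words in which each letter occurs at most twice altogether. Form a
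quiver with the letters as vertices and one arrow for each pair of consecutive
positions. A \emph{segment} is a trivial path, or a path running through
consecutive positions of one word. Factoring out the paths of length two that are
not segments gives a gentle algebra with the segments as a basis. We identify a
word with its longest segment.

Let $\gamma\delta$ be one of the zero relations. Suppose that one of the words, $z$,
is a nontrivial path parallel to $\gamma\delta$, and that its first and last arrows
are different from $\gamma$ and $\delta$. Redefine the product of $\gamma$ and
$\delta$ to be $\tau z$, and keep all other products of segments. The new product
is associative, because $zJ=Jz=0$ and the other products of nontrivial segments lie
in $J^2$. Thus replacing $\gamma\delta=0$ by
\begin{equation}\label{deform}
\gamma\delta=\tau z
\end{equation}
gives a flat family, in which the segments remain a basis.

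\medskip
\noindent 1. Let $s\geq1$ and $g,h\geq0$, or let $s=h=0$ and $g\geq1$. Then
$\Gamma(g,s,h)$ is the gentle algebra of the words
$$
w=u_1\cdots u_g\,a_1\cdots a_s\,u_g\cdots u_1,\qquad
w'=v_1\cdots v_h\,a_s\cdots a_1\,v_h\cdots v_1 .
$$
For $s\geq1$ we have $\Gamma(g,s,h)\cong\Gamma(h,s,g)$.

\medskip
\noindent 2. Let $g\geq1$, $s\geq2$, and consider the arrows $\gamma:a_s\to u_g$
and $\delta:u_g\to a_1$ of $\Gamma(g,s,0)$. Then $\Gamma^+(g,s)$ is obtained by
replacing $\gamma\delta=0$ by $\gamma\delta=w'$.

\medskip
\noindent 3. Let $g\geq1$, and let $\xi$ be the loop of $\Gamma(g+1,0,0)$. Then
$\Phi(g)$ is the skew-gentle algebra obtained by replacing $\xi^2=0$ by
$\xi^2=\xi$. The vertex $u_{g+1}$ splits into two vertices $a,b$, with $e_a=\xi$.
The Gabriel quiver is
$$
u_1\rightleftarrows\cdots\rightleftarrows u_g,\qquad
a\rightleftarrows u_g\rightleftarrows b .
$$

All these algebras are derived tame; for $\Gamma^+(g,s)$ use (\ref{deform}), rescale
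$\gamma$ and apply (D2). Counting segments shows that their Cartan matrices are the
Gram matrices of the vectors
\begin{equation}\label{gram}
u_i\mapsto(1,1),\qquad v_i\mapsto(1,-1),\qquad a_i,a\mapsto(1,0),\qquad
b\mapsto(0,1).
\end{equation}

\subsection{Schur algebras}

The algebra $S_q(n,d)$ is quasi-hereditary with a duality \cite{Do2}. We write
$L(\lambda)$ and $\nabla(\lambda)$ for its simple and costandard modules. By
\cite{Do1,C1}, two partitions lie in the same block if and only if they have the
same $t$ and their numbers $\beta_i$ agree as multisets modulo $t\ell'$.

Now let $p>0$, $q=1$, $m=p^r$. Let $G=GL_n$, with diagonal torus $T$, Frobenius
kernel $G_r$, natural module $V$ and Weyl group $\Sigma_n$. We denote the $r$th
Frobenius twist by ${}^{[r]}$ and the standard basis of $\Z^n$ by $\epsilon_i$. Put
$$
X=\{\lambda\in\Z^n\mid 0\leq\lambda_i-\lambda_{i+1}<m\ \ (i<n),\quad
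0\leq\lambda_n<m\}.
$$
This is a set of representatives of $\Z^n/m\Z^n$. Every partition is uniquely
$\lambda=\lambda^0+m\lambda^1$ with $\lambda^0\in X$ and $\lambda^1$ a partition, and
$L(\lambda)=L(\lambda^0)\otimes L(\lambda^1)^{[r]}$. We say that $\lambda^0$ is of
\emph{Steinberg type} if $\lambda^0_i-\lambda^0_{i+1}=m-1$ for all $i<n$. This is
equivalent to $t\geq m$.

The algebra $S_r=S(n,d)_r$ is a subalgebra of $S=S(n,d)$, stable under the duality
and under conjugation by $\Sigma_n$. Its modules are the polynomial $G_rT$-modules
of degree $d$. The simple ones are
$$
L(\lambda^0,\nu)=L(\lambda^0)\otimes m\nu,\qquad
\lambda^0\in X,\quad\nu\in\N^n,\quad|\lambda^0|+m|\nu|=d,
$$
and $\Sigma_n$ acts on them by permuting the entries of $\nu$ \cite{DNP}. We need
three further facts from \cite{J}.

\begin{itemize}
\item[(S1)] Let $M$ be an $S$-module with simple socle $L(\lambda)$. Its socles
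over $S_r$ and over $G_r$ coincide and have the form $L(\lambda^0)\otimes Y^{[r]}$,
where $Y$ is a $G$-module with socle $L(\lambda^1)$ \cite[II.3.16, II.9.6]{J}.
\item[(S2)] If $\lambda^0$ is of Steinberg type, then $L(\lambda^0,\nu)$ is
projective and injective \cite[II.10.2]{J}.
\item[(S3)] Suppose that $t<m$ for $\lambda$, and that $L(\lambda^0)$ and $L(\mu^0)$
lie in the same block of $G_r$. Then the numbers $\beta_i$ of $\lambda$ and of $\mu$
agree as multisets modulo $tp$ \cite[II.9.22]{J}.
\end{itemize}

In (S1) the weights of $Y$ have non-negative entries, because $\lambda^0_n<m$ occurs
in every position among the weights of $L(\lambda^0)$. Hence $Y=k$ if
$\lambda^1=0$, and $Y=V$ if $\lambda^1=\epsilon_1$.

\section{Derived representation type}

\subsection{Two sources of wildness}

As in \cite{BF,BDF}, we build complexes from representations of wild trees. A
\emph{null sequence} at a vertex $o=o_0$ is an infinite sequence of nonzero elements
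$z_i\in e_{o_{i-1}}Je_{o_i}$, $i\geq1$, with $z_iz_{i+1}=0$.

\begin{lemma}\label{fork}
Let $z_1,z_2,\dots$ be a null sequence at $o$. Let $y_j\in e_{i_j}Je_o$,
$1\leq j\leq f$, be nonzero elements with $y_jz_1=0$ and $e_{i_j}Ay_{j'}=0$ for
$j\neq j'$. Then $A$ is derived wild in each of the following cases:

a) $f=3$;

b) $f=2$ and $y_0y_1=0$ for some nonzero $y_0\in e_{i_0}Je_{i_1}$.
\end{lemma}

\begin{proof}
Regard $z_1,\dots,z_6$ and the $y_j$, including $y_0$ in case b), as the arrows of a
tree. It is a star with arms of lengths $1,1,1,6$ or $1,2,6$, so it is wild. Each of
its vertices $x$ is labelled by a vertex of $A$, and we write $P_x$ for the
corresponding projective. For a representation $M$ of the tree, let $P(M)$ be the
minimal complex $\bigoplus_xP_x\otimes M_x$ in which each arrow $y$ raises the degree
by one and contributes $y\otimes M_y$ to the differential. Vertices of the same
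degree have different labels, since the hypothesis forces $i_j\neq i_{j'}$ for
distinct $j,j'\geq1$.

Let $\varphi:P(M)\to P(M')$ be a chain map. Reducing its diagonal components modulo
$J$ gives linear maps $\bar\varphi_x:M_x\to M'_x$. For an arrow $y:x\to x'$, consider
the component of the chain map equation from $x$ to $x'$. The off-diagonal components
of $\varphi$ contribute only terms in $e_{i_j}Ay_{j'}=0$. Since $J$ is nilpotent,
$y\notin Jy+yJ$. Comparing coefficients of $y$ modulo $Jy+yJ$ shows that
$\bar\varphi$ commutes with the arrow $y$.

Thus $\varphi\mapsto\bar\varphi$ is a functor left inverse to $P$, and the maps it
kills have entries in $J$. It follows that $P$ reflects isomorphism classes and that
$\End P(M)\to\End M$ is onto with nilpotent kernel. So $P$ also preserves
indecomposability, and $A$ is derived wild.
\end{proof}

The next lemma is known \cite{Ba,BGV}. We include a proof, which uses the dimension
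vector of the box $W$ of \cite{BF}.

\begin{lemma}\label{nak}
The path algebra of an oriented triangle modulo the paths of length three is derived
wild.
\end{lemma}

\begin{proof}
Index the vertices by integers modulo $3$, with arrows $i\to i+1$. Consider the
sequences
$$
P_{-4}^{2j}\to P_{-2}^{4j}\to P_0^{6j}\to P_1^{4j}\oplus P_2^{4j}\to P_3^{6j}
\to P_5^{4j}\to P_7^{2j}\to P_9^{j}
$$
with arbitrary maps. Every component is a scalar matrix times a path of length one or
two, and two consecutive paths have total length at least three. So these are minimal
complexes, and they form a vector space of dimension $162j^2$. The group of
automorphisms of the terms has dimension $(145+16+16)j^2$. Its subgroup of dimension
$16j^2$ given by the maps $P_2\to P_1$ acts trivially, because these maps are paths of
length two. Hence all isomorphism classes have dimension at most $161j^2$. The terms
have $33j$ summands, so for $j>33$ the conclusion of (D5) fails.
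\end{proof}

\subsection{Algebras with symmetric Cartan matrix}

\begin{proposition}\label{list}
A basic connected derived tame algebra $A$ with symmetric Cartan matrix is isomorphic
to one of $\Gamma(g,s,h)$, $\Gamma^+(g,s)$, $\Phi(g)$.
\end{proposition}

\begin{proof}
Call vertices $i,j$ \emph{related}, and write $i\sim j$, if $c_{ij}\neq0$. By (D1) and
(D4), each vertex $i$ is either \emph{thin}, meaning $e_iAe_i=k$, or \emph{thick},
meaning $e_iAe_i=k[x_i]/(x_i^2)$.

For distinct related $i,j$ the algebra $(e_i+e_j)A(e_i+e_j)$ is gentle, with paths in
both directions. Up to relabelling, the finite-dimensional algebras of this kind are
those of the words $\{12,21\}$, $121$, $1221$ and $1212$; see \cite[Table 2]{BDF}. The
last has $c_{12}\neq c_{21}$. So there are three possibilities.

If $i$ or $j$ is thin, then $c_{ij}=1$. We then fix a nonzero element
$[ij]\in e_iAe_j$, and abbreviate $[i_1i_2][i_2i_3]\cdots$ to $[i_1i_2i_3\cdots]$.
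\begin{itemize}
\item If $a,b$ are thin, then $[aba]=[bab]=0$.
\item If $u$ is thick and $a$ is thin, then $[uau]$ is a nonzero multiple of $x_u$,
and $[aua]=x_u[ua]=[au]x_u=0$.
\item If $i,j$ are thick, then $c_{ij}=2$, and exactly one of $e_iAe_jAe_i$ and
$e_jAe_iAe_j$ is nonzero. Write $i\succ j$ if it is the first. In that case there are
$\alpha\in e_iAe_j$ and $\beta\in e_jAe_i$ such that $\alpha\beta=\beta\alpha=0$ and
$\alpha x_j\beta$ is a nonzero multiple of $x_i$.
\end{itemize}

\medskip
\noindent(1) \emph{Two related vertices $i\neq j$ of the same kind are related to the
same vertices.}

Suppose $l\sim j$ and $l\not\sim i$. Choose nonzero $\alpha\in e_iAe_j$ and
$\beta\in e_jAe_i$ with $\alpha\beta=\beta\alpha=0$. Lemma \ref{fork} applies to the
null sequence $\beta,\alpha,\beta,\dots$ at $j$, with $y_1=\alpha$, $y_0=\beta$ and any
nonzero $y_2\in e_lAe_j$. This is a contradiction.

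Therefore $\sim$ is an equivalence relation on the thin vertices and on the thick
vertices. The resulting thin and thick \emph{classes} form a connected bipartite graph
under $\sim$.

\medskip
\noindent(2) \emph{Each thick class is totally ordered by $\succ$.}

Indeed, $i\succ j\succ l$ gives $x_i\in Ax_jA\subseteq Ae_lA$, so $i\succ l$. Write the
class as $u_1\succ\dots\succ u_g$, and choose $\alpha_i,\beta_i$ as above for the pair
$u_i\succ u_{i+1}$. Then
\begin{equation}\label{thick}
\alpha_i\beta_i=\beta_i\alpha_i=0,\qquad
\alpha_1\cdots\alpha_{g-1}\,x_{u_g}\,\beta_{g-1}\cdots\beta_1\neq0 .
\end{equation}

\medskip
\noindent(3) \emph{For three distinct vertices of a thin class, exactly two of the six
products $[abc]$ are nonzero, and each is the reverse of the other.}

Arrange the six orderings in the hexagon $abc,acb,cab,cba,bca,bac$. Two neighbours
cannot both be nonzero: if $[abc]\neq0$, then $[acb]$ is a multiple of $[abcb]=0$ and
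$[bac]$ is a multiple of $[babc]=0$.

Nor can three consecutive products vanish. By symmetry we may assume
$[acb]=[cab]=[cba]=0$. Then Lemma \ref{fork} applies to the null sequence
$[ba],[ab],\dots$ at $b$, with $y_1=[ab]$, $y_2=[cb]$, $y_0=[ba]$.

So the nonzero products occupy two opposite or three alternate corners. In the second
case $eAe$, for $e=e_a+e_b+e_c$, is the algebra of Lemma \ref{nak}, which is impossible.

\medskip
\noindent(4) \emph{Ordering a thin class $K$.}

Let $o$ be a vertex related to $K$. Suppose that there is a null sequence at $o$ with
$[bo]z_1=0$ for all $b\in K\setminus\{o\}$. For distinct $b,c\in K\setminus\{o\}$ write
$b<_oc$ if $[bco]\neq0$.

Any two such vertices are comparable, for otherwise Lemma \ref{fork} applies with
$y_1=[bo]$, $y_2=[co]$, $y_0=[cb]$. If $b<_oc<_oc'$, then $[bcc'o]\neq0$, so $b\neq c'$
and $b<_oc'$. Thus $<_o$ is a total order, and by induction $[b_1\cdots b_jo]\neq0$
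whenever $b_1<_o\dots<_ob_j$.

This applies to any thick vertex $o=u$ related to $K$, with the null sequence
$x_u,x_u,\dots$. Since $[ubu]$ and $[ucu]$ are nonzero, the conditions $[bcu]\neq0$,
$[ubcu]\neq0$ and $[ubc]\neq0$ are equivalent. If $K$ is listed as
$a_1<_u\dots<_ua_s$, we get
\begin{equation}\label{thin}
[ua_1\cdots a_su]\neq0 .
\end{equation}

If $A$ has no thick vertices and $|K|\geq2$, choose $a\neq o$ in $K$ so that $[ao]$ lies
in the highest possible power of $J$. For any third vertex $b$ we have
$[bao]=[aob]=0$, hence $[boa]=0$ by (3). So the null sequence $[oa],[ao],\dots$ is
suitable. We list $K\setminus\{o\}$ in increasing order and put $a_s=o$.

In both situations, if $s\geq2$, then $[a_1\cdots a_s]\neq0$. Hence
$[a_ia_ja_l]\neq0$ for $i<j<l$. By (3) also $[a_la_ja_i]\neq0$, and induction gives
$[a_s\cdots a_1]\neq0$.

\medskip
\noindent(5) \emph{Suppose that a thick vertex $u$ is related to two unrelated thin
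vertices $a,b$.}

Use Lemma \ref{fork} with the null sequence $x_u,x_u,\dots$ and $y_1=[au]$, $y_2=[bu]$.
By case a), $u$ is related to no third thin class. By case b) with $y_0=[va]$, every
thick vertex $v\sim a$ is related to $u$. If the class of $a$ contained another vertex
$a'$, then after possibly exchanging $a$ and $a'$ we would have $[a'au]=0$, and case b)
would apply with $y_0=[a'a]$. The same holds for $b$. So the vertices of $A$ are $a$, $b$
and the class $u_1\succ\dots\succ u_g$ of $u$.

Rescale so that $[u_gau_g]+[u_gbu_g]=0$. Define $\Phi(g)\to A$ by sending
$e_{u_{g+1}}$ to $e_a+e_b$, and the arrows of the word $w$, in order, to
$$
\alpha_1,\dots,\alpha_{g-1},\quad[u_ga]+[u_gb],\quad e_a,\quad[au_g]+[bu_g],\quad
\beta_{g-1},\dots,\beta_1 .
$$
The relations hold by (\ref{thick}), by the rescaling, and because
$(e_a+e_b)J(e_a+e_b)=0$.

\medskip
\noindent(6) \emph{Suppose that we are not in case (5).}

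By connectedness there is at most one thin class. If there is none, the vertices form one
thick class, and (\ref{thick}) gives a homomorphism $\Gamma(g,0,0)\to A$ sending the loop
to $x_{u_g}$.

Otherwise every thick class is related to the thin class $K$. There are at most two thick
classes. Indeed, let $u,v,v'$ be pairwise unrelated thick vertices and $a\in K$. Then
Lemma \ref{fork} applies to the null sequence $[av'],x_{v'},x_{v'},\dots$, with
$y_1=[ua]$, $y_2=[va]$, $y_0=x_u$.

Write the thick classes as $u_1\succ\dots\succ u_g$ and $v_1\succ\dots\succ v_h$, where
$g\geq h\geq0$, and put $u=u_g$, $v=v_h$ when these exist. List $K$ as $a_1,\dots,a_s$ by
(4), using $u$ if $g\geq1$. The orders $<_u$ and $<_v$ are opposite. For if $a<_ub$ and
$a<_vb$, then $[uba]=[vba]=0$, and Lemma \ref{fork} applies to $[ba],[ab],\dots$ with
$y_1=[ub]$, $y_2=[vb]$, $y_0=x_u$.

Send the arrows of $w$, in order, to
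$$
\alpha_1,\dots,\alpha_{g-1},\quad[ua_1],[a_1a_2],\dots,[a_su],\quad
\beta_{g-1},\dots,\beta_1,
$$
and treat $w'$ in the same way. By (\ref{thick}) and (4), both words have nonzero images.
The paths of length two that are not segments are sent to the following elements, whenever
they are defined:
\begin{itemize}
\item $\alpha_i\beta_i$, $\beta_i\alpha_i$ and their analogues for $w'$;
\item $[a_ia_{i\pm1}a_i]$, $[ua_1v]$ and $[va_su]$;
\item $[a_sua_1]$ and $[a_1va_s]$.
\end{itemize}
The first two groups vanish, and so does the third if $s=1$. Let $s\geq2$ and $g\geq1$.
Then $[a_sua_1]=\tau[a_s\cdots a_1]$ for some $\tau\in k$. If $h\geq1$, multiplying on the
left by $[va_s]$ gives $0=\tau[va_s\cdots a_1]$, so $\tau=0$ by (\ref{thin}) for $v$.
Symmetrically, $[a_1va_s]=0$. If $h=0$, rescaling $[a_su]$ makes $\tau$ equal to $0$ or
$1$. Thus we obtain a homomorphism to $A$ from $\Gamma(g,s,h)$ or from $\Gamma^+(g,s)$.

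\medskip
\noindent(7) \emph{The homomorphisms of (5) and (6) are isomorphisms.}

In each case the source has the same Cartan matrix as $A$, so it suffices to prove
surjectivity. The image contains all $e_i$ and $x_i$. Every one-dimensional space
$e_iAe_j$ with $i\neq j$ contains a factor of one of the nonzero products above; in case
(5), substitute $[u_gau_g]$ or $[u_gbu_g]$ for $x_{u_g}$ in (\ref{thick}). For $i<j$ the
two-dimensional space $e_{u_i}Ae_{u_j}$ contains $y=\alpha_i\cdots\alpha_{j-1}$ and
$yx_{u_j}\neq0$, and these are linearly independent. The other spaces between thick
vertices are treated in the same way.
\end{proof}

Together with Section 2.2 and (D1), this proves the implications
(c)$\Rightarrow$(a)$\Leftrightarrow$(b) of Theorem \ref{main}.

\begin{proof}[Proof of Corollary \ref{cell}]
In both cases the Cartan matrix is $D^{T}D$, where the decomposition matrix $D$ has
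linearly independent columns (see \cite{GL} for cellular algebras). So the Cartan matrix of
each block is symmetric and nonsingular. By (\ref{gram}), the only algebras on our list with
nonsingular Cartan matrix are $\Gamma(0,1,0)=A_1$, $\Gamma(1,0,0)=k[x]/(x^2)$ and
$\Gamma(1,1,0)=A_2$. The second is not quasi-hereditary.
\end{proof}

\begin{lemma}\label{orbits}
Let $A$ be a connected derived tame algebra with a duality, and let a group act on $A$ by
automorphisms. Then every orbit on the vertices has at most two elements. If the action on
the vertices is nontrivial and fixes a thick vertex, then $A$ is Morita equivalent to some
$\Phi(g)$, and $\{a,b\}$ is the only nontrivial orbit.
\end{lemma}

\begin{proof}
The duality makes the Gabriel quiver symmetric. For $g\geq1$ and $s\geq2$, the algebras
$\Gamma(g,s,h)$ and $\Gamma^+(g,s)$ have an arrow $u_g\to a_1$ but none $a_1\to u_g$. This
leaves $\Gamma(0,s,0)$, $\Gamma(g,1,h)$, $\Gamma(g,0,0)$ and $\Phi(g)$.

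The first three have the double of a line as quiver, with a loop at one end in the third
case. The first has no thick vertex. In the second, a nontrivial symmetry is a reflection
fixing only the thin vertex. The third has no nontrivial symmetry. In $\Phi(g)$ the only
thin vertices are $a$ and $b$, so all the $u_i$ are fixed.
\end{proof}

\subsection{Blocks of infinitesimal Schur algebras}

We keep the notation of Section 2.3.

\begin{lemma}\label{alt}
Let $n\geq2$ and let $\beta_1,\dots,\beta_n$ be distinct non-negative integers. If
$x_1^m+\dots+x_n^m$ divides $\det(x_i^{\beta_j})$ in $\Z[x_1,\dots,x_n]$, then all the
$\beta_j$ are congruent modulo $m$.
\end{lemma}

\begin{proof}
Expand the determinant as $\sum_jx_1^{\beta_j}\Delta_j$, where the $\Delta_j$ are nonzero
signed minors in $x_2,\dots,x_n$. Put $F=x_2^m+\dots+x_n^m$. Reducing modulo $x_1^m+F$
gives, for each residue $c$,
$$
\sum_{\beta_j\equiv c}(-F)^{\lfloor\beta_j/m\rfloor}\Delta_j=0 .
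$$
So every residue that occurs does so at least twice. This settles $n=2$. For $n\geq3$, let
$\beta_j$ be the least exponent with some given residue. Then $F$ divides $\Delta_j$. By
induction the other exponents are all congruent, and $\beta_j$ is congruent to one of them.
\end{proof}

\begin{lemma}\label{indec}
If $\lambda^0\in X$ is not of Steinberg type, then $M=\nabla(\lambda^0+m\epsilon_1)$ is
indecomposable over $G_rT$.
\end{lemma}

\begin{proof}
By (S1) the $G_r$-socle of $M$ is $L(\lambda^0)\otimes V^{[r]}$. Restriction to it gives a
$G$-equivariant homomorphism of algebras
$$
\pi:\End_{G_r}(M)\longrightarrow\End_k(V^{[r]}).
$$
Suppose that $M$ decomposes. Then the image contains a nontrivial idempotent. Its
conjugates under $GL_n(k)$ generate the full matrix algebra, so $\pi$ is onto.

Taking $T$-invariants and lifting the diagonal matrix units, we get a $G_rT$-decomposition
$M=\bigoplus_iM_i$, where $M_i$ has socle $L(\lambda^0,\epsilon_i)$. A $T$-eigenvector
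lifting the matrix unit $E_{ij}$ gives a $G_rT$-map
$M_j\otimes m(\epsilon_i-\epsilon_j)\to M_i$. It is injective on the socle, hence injective.
As this holds for all $i,j$, the Laurent polynomial $x_i^{-m}\ch M_i$ does not depend on $i$.
Therefore $x_1^m+\dots+x_n^m$ divides $\ch M$. By Weyl's character formula and
Lemma \ref{alt}, $\lambda^0$ is of Steinberg type, a contradiction.
\end{proof}

\begin{proposition}\label{blocks}
The blocks of $S_r$ are the simple algebras given by (S2) and the algebras $C_r=C\cap S_r$,
where $C$ is a block of $S$ with $t<m$. The group $\Sigma_n$ acts on each $C_r$. If all
partitions in $C$ belong to $X$, then $C_r=C$. Otherwise $\Sigma_n$ has an orbit of length
$n$ on the simple $C_r$-modules.
\end{proposition}

\begin{proof}
Let $\lambda^0$ not be of Steinberg type. Tensor the module of Lemma \ref{indec} with the
character $m\nu'$, where $\nu'\in\N^n$. We see that the modules
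$L(\lambda^0,\nu'+\epsilon_i)$, $1\leq i\leq n$, lie in one block. Consequently all
$L(\lambda^0,\nu)$ with a given value of $|\nu|$ lie in one block.

By (S1), each indecomposable injective $C$-module therefore restricts into a single block of
$S_r$. Since $C$ is connected, all $C$-modules restrict into the same block $B$. By (S2),
(S3) and the description of the blocks of $S$, no other block of $S$ contributes composition
factors to $B$. So the identity elements of $B$ and $C$ act alike on all $S$-modules. Hence
they are equal, and $B=C\cap S_r$. Every simple $S_r$-module occurs in an $S$-module, so we
have found all the blocks. Conjugation by $\Sigma_n$ preserves $C$ and $S_r$, and hence $B$.

If some $\lambda$ in $C$ has $\lambda^1\neq0$, the modules
$L(\lambda^0,|\lambda^1|\epsilon_i)$ form an orbit of length $n$.

Suppose instead that all $\lambda$ in $C$ belong to $X$. The simple $C$-modules remain simple
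and pairwise non-isomorphic over $B$, so $C=B+\rad C$. By (S1) the indecomposable injective
$C$-modules have simple socles over $B$. By duality the indecomposable projective $C$-modules
have simple tops over $B$, so $\rad C=(\rad B)C$. Thus $C=B+(\rad B)C$, and $C=B$ because
$\rad B$ is nilpotent.
\end{proof}

\subsection{Proof of Theorem \ref{schur}}

(i) If $\ell'=0$, the block is simple. Otherwise $\run\geq2$ by the maximality of $t$. The
simple modules of $C$ correspond to the bead configurations with the given weight and the
given number of beads on each runner. There is one such configuration if $\wt=0$, there are
$\run$ of them if $\wt=1$, and there are at least three if $\wt\geq2$. By
Corollary \ref{cell} it remains to show that a block with two partitions $\mu<\lambda$ is
Morita equivalent to $A_2$.

The number $[\nabla(\lambda):L(\mu)]$ is nonzero, since $C$ is connected. If $t=1$, it equals
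$1$, because the decomposition numbers in blocks of weight one are $0$ or $1$ \cite{Ja}.

If $t>1$, write $\lambda=\sigma+t\bar\lambda$ and $\mu=\sigma+t\bar\mu$, where
$\sigma_i=(t-1)(n-i)+c$ and $0\leq c<t$. The partition $\sigma$ is alone in its block, so
$L(\sigma)=\nabla(\sigma)$. By Weyl's formula and Steinberg's tensor product theorem
\cite{Do2}, the characters of $\nabla(\lambda)$, $L(\lambda)$ and $L(\mu)$ are obtained from
the classical ones for $\bar\lambda$ and $\bar\mu$ by substituting $x_i^t$ for $x_i$ and
multiplying by $\ch L(\sigma)$. The partitions $\bar\lambda,\bar\mu$ have $p$-weight one, so
the decomposition number is again $1$.

Hence the Cartan numbers are $c_{\mu\mu}=2$ and
$c_{\mu\lambda}=c_{\lambda\mu}=c_{\lambda\lambda}=1$. The quiver of a quasi-hereditary algebra
has no loops, so the path $\mu\to\lambda\to\mu$ is nonzero. The basic algebra is therefore
$A_2$.

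\medskip
(ii) The description of the blocks is in Proposition \ref{blocks}. Here $\ell'=p$ and
$tp\leq m$.

\smallskip
\noindent\emph{Blocks $C$ with at most two simple modules.} In a configuration of weight zero,
consecutive beads differ by at most $p$ and the smallest bead is less than $p$. The
corresponding partition then lies in $X$. So $C_r=C$ if $\wt=0$.

Let $(\wt,\run)=(1,2)$, and let $\kappa$ be the partition given by the underlying configuration
of weight zero. Moving its largest bead gives $\lambda=\kappa+tp\,\epsilon_1$. Moving the
largest bead of the other runner gives the second partition $\mu$ of $C$. The configuration of
$\mu$ still has gaps at most $p$ and smallest bead less than $p$, so $\mu\in X$. If $tp<m$, then
$\lambda_1-\lambda_2<2tp\leq m$, so $\lambda\in X$ and $C_r=C$.

Now let $tp=m$, so that $\lambda\notin X$. For $n\geq3$ the block $C_r$ is derived wild, by
Proposition \ref{blocks} and Lemma \ref{orbits}. For $n=2$ its simple modules are $L(\mu)$ and
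the two summands $L(\kappa,\epsilon_1)$, $L(\kappa,\epsilon_2)$ of $L(\lambda)$. Choose
corresponding orthogonal primitive idempotents $e_u,e_a,e_b\in C_r$. They remain primitive in
$C$, which is Morita equivalent to $A_2$.

A nonzero element of $e_aCe_b$ acts nontrivially on $L(\lambda)$, whereas
$e_aC_re_b\subseteq\rad C_r$ acts as zero. So $e_aC_re_b=0$, and likewise $e_bC_re_a=0$. Since
$C_r$ is connected and has a duality, it contains the four one-dimensional spaces $e_uCe_a$,
$e_aCe_u$, $e_uCe_b$, $e_bCe_u$. The paths $u\to a\to u$ and $u\to b\to u$ are nonzero and
proportional, and $e_a,e_b$ are thin. Thus $C_r$ is Morita equivalent to $\Phi(1)=F_3$.

\smallskip
\noindent\emph{Blocks $C$ with at least three simple modules.} Suppose that $C_r$ is derived
tame. By (i) we have $C_r\neq C$. So $\Sigma_n$ has an orbit of length $n$, and
Lemma \ref{orbits} gives $n=2$.

Let $\mu<\lambda<\lambda'$ be the three smallest partitions in $C$. Their values of
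$\beta_1-\beta_2$ are
$$
D,\qquad 2tp-D,\qquad 2tp+D
$$
for some $D$ with $0<D<tp$. A simple $S$-module with $\beta_1-\beta_2\leq m$ restricts to a
simple module fixed by $\Sigma_2$. In particular $L(\mu)$ does.

Up to a power of the determinant, $\mu$ and $\lambda$ form a block of $S(2,2tp-D-1)$. By (i)
there is therefore a uniserial $C$-module $U$ with factors $L(\mu),L(\lambda),L(\mu)$. We have
$\lambda^0\neq\mu^0$, since $\lambda-\mu=(tp-D)(1,-1)\notin m\Z^2$. So (S1) shows that $U$ has
simple socle $L(\mu)$ over $C_r$. Hence $\mu$ is a fixed thick vertex. By Lemma \ref{orbits},
$C_r$ is Morita equivalent to some $\Phi(g)$, and $\{a,b\}$ is the only nontrivial orbit.

If $tp<m$, then $2tp-D<m$, so $L(\lambda)$ is also simple and fixed. Then $U$ corresponds to a
module over $\Phi(g)/(e_a+e_b)\cong\Gamma(0,g,0)$. All Cartan numbers of this algebra equal $1$,
so a module with simple socle cannot have a repeated composition factor. This is a contradiction.

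If $tp=m$, then $\lambda$ and $\lambda'$ give simple modules $L(\,\cdot\,,\nu)$ with
$\nu_1-\nu_2=1$ and $\nu_1-\nu_2=2$. These lie in two different nontrivial orbits, which is again
a contradiction. \qed

\subsection{Proof of Corollary \ref{whole}}

(i) For $d<\ell$ the algebra is semisimple. Let $n=2$. The partitions correspond to the numbers
$\beta_1-\beta_2\leq d+1$ that are positive and have the parity of $d+1$. If $\ell'\neq0$, a block
is an initial part of a sequence $D,\ 2t\ell'-D,\ 2t\ell'+D,\dots$ with $0<D<t\ell'$. The least
possible value of the third term is
\begin{itemize}
\item $2\ell+1$ if $d$ is even (with $t=1$);
\item $2\ell+2$ if $d$ is odd and $\ell>2$ (with $t=1$);
\item $4p+2$ if $d$ is odd, $\ell=2$ and $p>0$ (with $t=2$).
\end{itemize}
If $d$ is odd, $\ell=2$ and $p=0$, all blocks are simple. This gives b) and c).

Let $n\geq3$ and $d\geq\ell$. The block of $(d)$ has $t=1$ and $\wt=\lfloor d/\ell\rfloor$, so we
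need $j=d-\ell<\ell$. Then all partitions of $d$ have $\ell$-weight at most one, and the blocks with
$t>1$ are simple. The condition becomes that, for every partition of $j$ with at most $n$ parts, the
numbers $\beta_i$ take at most two values modulo $\ell$. This always holds for $\ell=2$.

For $\ell\geq3$, the partition $(j)$ forces $n=3$ and $j\in\{\ell-2,\ell-1\}$. If $j\geq2$, the
partition $(j-1,1)$ forces $j=\ell-1$. The partition $(j-2,1,1)$ excludes $j\geq3$. So $\ell=3$ and
$j\in\{1,2\}$, and in these cases the condition holds.

(ii) Let $r\geq2$. The derived wild blocks just exhibited have $t=1$ or $t=p=2$, so $t<m$, and they
give derived wild blocks of $S_r$. If $S$ is derived tame, its non-simple blocks have $t=1$ or
$n=2$, so Theorem \ref{schur}(ii) shows that $S_r$ is derived tame.

For $r=1$ only the blocks with $t=1$ matter. If $n\geq3$ and $d\geq p$, the block of $(d)$ gives a
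derived wild block of $S_1$. If $n=p=2$ and $d$ is odd, no block has $t=1$. In the other cases with
$n=2$, the computation in (i) gives the condition $d<2p$. \qed

\section{Derived categories of the algebras $\Gamma$, $\Gamma^+$ and $\Phi$}

The following theorem completes the proof of Theorem \ref{main}. The algebras on our list with fewer
than three simple modules are gentle.

\begin{theorem}\label{derived}
Let $N\geq3$. A connected derived tame algebra with symmetric Cartan matrix and $N$ simple modules is
derived equivalent to exactly one of
$$
\Gamma(0,N,0),\quad\Gamma(N,0,0),\quad\Gamma(1,N-1,0),\quad\Gamma(1,N-2,1),\quad\Phi(N-2).
$$
\end{theorem}

\begin{proof}
First, $\Gamma^+(g,s)$ is not gentle. Indeed, its arrows with a thin endpoint are unique up to
scalars. For $s\geq3$ the two different paths $\gamma\delta$ and $w'$ are nonzero and equal. For $s=2$
the cycle $u_g\to a_1\to a_2\to u_g$ has no zero subpath of length two.

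Let $A$ be $\Gamma(g,s,h)$ or $\Gamma^+(g,s)$, with $g\geq1$ and $s\geq2$. The arrows of the Gabriel
quiver starting at $a_s$ define a map
$$
f:P_{a_s}\to P_{u_g}\oplus P_{a_{s-1}},\qquad\text{or}\qquad
f:P_{a_2}\to P_{u_g}\quad\text{if }A=\Gamma^+(g,2).
$$
It is injective, because every segment ending at $a_s$ extends by one of these arrows to a segment.

Put $P'=\bigoplus_{i\neq a_s}P_i$ and $Y=\operatorname{Coker}f$. The module $Y$ is the transpose of a
simple module, so it is indecomposable. Every map $P_{a_s}\to P'$ factors through $f$, so
$\Ext^1(Y,P')=0$. Since $Y$ has projective dimension one and is a quotient of a summand of $P'$, also
$\Ext^1(Y,Y)=0$. Hence $P'\oplus Y$ is a tilting module, of Brenner--Butler type, and its endomorphism
algebra $A'$ is derived equivalent to $A$ \cite{H}.

The Cartan matrix of $A'$ is the Gram matrix of the vectors (\ref{gram}), with the vector of $a_s$
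replaced by that of $Y$. This vector is $(1,1)$, except for $A=\Gamma^+(g,2)$, where it is $(0,1)$. In
particular the matrix is symmetric, and Proposition \ref{list} applies to $A'$. On our list the Cartan
matrix determines the algebra, apart from the pairs $\Gamma(g,s,0)$, $\Gamma^+(g,s)$, and (D3) separates
these. We obtain derived equivalences
$$
\Gamma(g,s,h)\simeq\Gamma(g+1,s-1,h),\qquad
\Gamma^+(g,s)\simeq\Gamma^+(g+1,s-1)\quad(s\geq3),
$$
$$
\Gamma^+(g,2)\simeq\Phi(g).
$$
Together with $\Gamma(g,s,h)\cong\Gamma(h,s,g)$, they connect every algebra on the list to one of the five
in the statement.

It remains to distinguish these five. By (D3), $\Phi(N-2)\simeq\Gamma^+(N-2,2)$ is not derived equivalent
to the other four. The Cartan matrix, up to congruence over $\Z$, and the centre are derived invariants.
The first two algebras have Cartan matrices of rank one, with all entries equal to $1$ and to $2$
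respectively. The third and fourth have Cartan matrices of rank two. Their centres have bases $1,w$ and
$1,w,w'$.
\end{proof}

Thus the descriptions of indecomposable complexes over gentle and skew-gentle algebras \cite{BM,BMM} apply
to every derived tame algebra with symmetric Cartan matrix.

\begin{remark}\label{counter}\rm
Most known derived tame algebras are piecewise hereditary or derived equivalent to skew-gentle algebras;
see \cite{S}, and \cite{BSW} for a geometric source of the latter. The following algebra is neither, so
Theorem \ref{main} does not extend in this form to arbitrary Cartan matrices.

Start from the gentle algebra of the word $123123$, and write this word as the path
$z=\alpha_1\beta_1\gamma\alpha_2\beta_2$. As in (\ref{deform}), replace $\alpha_2\beta_1=0$ by
$\alpha_2\beta_1=\tau z$. Rescaling $\gamma$ shows that all $\tau\neq0$ give the same algebra $A$, which is
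derived tame by (D2). Its quiver has an oriented cycle, so it is not piecewise hereditary \cite{H}.

The algebra $A$ is not gentle. Indeed, computing modulo $J^3$ shows that a gentle presentation would contain
a relation $\alpha'\beta'=0$ with $\alpha'\equiv\alpha_2$ and $\beta'\equiv\beta_1$ modulo $J^2$, up to
scalars. But then $\alpha'-\alpha_2\in k\,\alpha_1\beta_1\gamma\alpha_2$ and
$\beta'-\beta_1\in k\,\beta_1\gamma\alpha_2\beta_2$, so $\alpha'\beta'=\tau z\neq0$. By (D3), $A$ is not
derived equivalent to a gentle algebra.

Finally, $c_{ii}=2$ and $c_{ij}+c_{ji}=4$ for $i\neq j$, so the form $\sum c_{ij}x_ix_j$ takes only even
values. A skew-gentle algebra $A'$ with an idempotent loop $\xi$ has $\xi A'\xi=k$, so its form takes the
value $1$. Hence $A$ is not derived equivalent to any skew-gentle algebra.
\end{remark}

\end{document}
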